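\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Exact Jeans criterion and dispersion relations of self-bound ultralight Bose gases in modified Newtonian dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the linear stability of self-bound Bose condensates in Modified Newtonian Dynamics (MOND), without the Jeans swindle or a local approximation. The backgrounds are exact sheets, filaments and stars, of any mass and any non-negative scattering length. A sheet or filament, isolated or in an external field along it, has exactly one growing mode below a critical wavenumber $k_J$ and none above. An isolated star has no growing mode. For a sheet in a parallel or inclined external field, $k_J$ increases strictly with the angle between the wavevector and the in-plane field, by a total factor below $\sqrt2$. At long wavelengths the Jeans and bending modes of an isolated filament of line density $\lambda$ obey the fractional laws $\omega^2\simeq\mp1.76\sqrt{Ga_0\lambda}\,k^{3/2}$. The constant is found in closed form and is independent of the boson mass, the scattering length and the interpolation function.
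\end{abstract}

\maketitle

\section{Introduction}

A Bose-Einstein condensate of ultralight particles can be held together by its own gravity and supported by quantum pressure and contact repulsion. Such condensates serve as models of dark matter cores and of boson stars~\cite{chavanis}. In Newtonian gravity, the stability of their spherical, cylindrical and planar forms under symmetric deformations has been studied by a reduction to one degree of freedom~\cite{desjacques}. The fragmentation of classical Newtonian sheets and cylinders is an older subject~\cite{ledoux,cf,durrive}, and the local Jeans criterion in stratified gas is still being examined~\cite{nipoti,roshan}.

Modified Newtonian Dynamics (MOND) changes the law of gravity below an acceleration $a_0$~\cite{milgrom83}. Its Bekenstein--Milgrom field equation~\cite{bm} is nonlinear, so the response to a perturbation depends on the direction of the background field~\cite{milgrom86}. Milgrom obtained this response for a razor-thin disk~\cite{milgrom89}. Banik, Milgrom and Zhao did so in quasi-linear MOND, including the dependence on the direction of the wave~\cite{banik}. Frenkler proved nonlinear stability of classical spherical models under spherical perturbations~\cite{frenkler}, and equilibria of classical MOND filaments were given in Ref.~\cite{milgrom97}.

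The closest work is that of Liu~\cite{liu}, who coupled the Gross--Pitaevskii (GP) equation to the MOND field equation. For a uniform number density $n_0$ in a uniform field $\mathcal G_0$, Liu found
\begin{equation}
\omega^2=\frac{\hbar^2k^4}{4m^2}+\frac{gn_0}{m}k^2-\frac{4\pi Gmn_0}{\mu\,(1+L\cos^2\theta)}.
\label{eq:local}
\end{equation}
Here $\mu$ is the interpolation function at $\mathcal G_0/a_0$, $L$ is its logarithmic slope, and $\theta$ is the angle between the wavevector and the field. However, a uniform field has no source, so this background does not solve the field equation. Equation~\eqref{eq:local} therefore cannot decide whether an actual self-bound condensate is unstable, how many modes grow, or whether the threshold depends on direction.

In this paper we answer these questions on exact solutions of the same model, with finite thickness and full quantum pressure. We count the growing modes [Eq.~\eqref{eq:count}], derive the long-wavelength dispersion relations [Eqs.~\eqref{eq:sheet}--\eqref{eq:axial}], and prove a necessary and sufficient Jeans criterion with a strictly anisotropic threshold [Eqs.~\eqref{eq:criterion} and \eqref{eq:aniso}]. All stability statements concern the linearized equations.

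Section~\ref{sec:model} constructs the equilibria and shows that they are log-concave. Section~\ref{sec:bdg} develops their Bogoliubov--de Gennes (BdG) theory. Section~\ref{sec:jeans} treats the Jeans instability, and Sec.~\ref{sec:summary} summarizes.

\section{Model}\label{sec:model}

We use units with $\hbar/m=a_0=1$, absorb $4\pi Gm$ into $|\psi|^2$, and rescale the contact coupling $g\ge0$ accordingly. In a frame falling freely in a uniform external potential gradient $\mathbf E$, the equations are
\begin{gather}
i\partial_t\psi=\left(-\tfrac12\nabla^2+g|\psi|^2+\Phi\right)\psi,\\
\nabla\cdot\left[\mu(|\mathbf E+\nabla\Phi|)\,(\mathbf E+\nabla\Phi)\right]=|\psi|^2 .
\end{gather}
We assume that $\mu$ is $C^1$ on $[0,\infty)$ and smooth on $(0,\infty)$, with
\begin{equation}
\mu(0)=0,\qquad \mu'(0)=1,\qquad 0<L(x)\equiv\frac{x\mu'(x)}{\mu(x)}\le1 .
\end{equation}
This implies $\mu(x)\le x$. It covers $x/(1+x)$, $x/\sqrt{1+x^2}$ and the deep-MOND function $\mu=x$.

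Split the position into $\mathbf x\in\mathbb R^d$ and $\mathbf y\in\mathbb R^{3-d}$, and put $r=|\mathbf x|$. The cases $d=1,2,3$ are a sheet, a filament and a star. The field $\mathbf E$ lies along the $\mathbf y$ directions and may vanish; for a star $E=0$. Inclined fields are treated in Sec.~\ref{sec:jeans}.

An equilibrium is a solution $\psi=e^{-i\mu_ct}\psi_0(r)$, $\Phi=\Phi_0(r)$ with $\psi_0>0$ and finite $M_\infty=M(\infty)$, where
\[
\rho=\psi_0^2,\quad M(r)=\int_0^r\rho(r')\,r'^{\,d-1}dr',\quad \gamma=\Phi_0',\quad V=\Phi_0+g\rho-\mu_c .
\]
From now on $\mu$ and $L$ are evaluated at $\mathcal G_0(r)=\sqrt{E^2+\gamma^2}$, and
\[
e_r=\gamma/\mathcal G_0,\qquad e_E=E/\mathcal G_0,\qquad A=\mu(1+Le_r^2).
\]
The equilibrium equations are
\begin{equation}
\nabla^2\psi_0=2V\psi_0,\qquad \mu\gamma=\frac{M}{r^{d-1}},\qquad A\gamma'+\frac{d-1}{r}\mu\gamma=\rho,
\label{eq:equil}
\end{equation}
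the third being the derivative of the second. Below, $c$ and $C$ denote positive constants that may depend on the equilibrium.

\paragraph*{Existence.}
Let $j(p)=p\,\mu(\sqrt{E^2+p^2})$ and $U(t)=\int_0^tj^{-1}$. At fixed $M_\infty$ we minimize
\[
\int_0^\infty\!\left[\tfrac12\psi_0'^2+\tfrac12g\psi_0^4+\mathbf 1_{r>1}U(M_\infty r^{1-d})-U(Mr^{1-d})\right]r^{d-1}dr .
\]
The function $U$ is convex and $U\le C(1+t^2)$. Also $U\ge ct^2$ on bounded intervals, and $U\ge\frac23t^{3/2}$ if $E=0$.

For $r>1$, convexity bounds the gravitational integrand below by $(1-M/M_\infty)\,r^{d-1}U(M_\infty r^{1-d})\ge c(M_\infty-M)/r$. Its integral is thus at least $c\int_1^\infty\rho\,r^{d-1}\ln r\,dr$. For $r<1$, the H\"older and Gagliardo--Nirenberg inequalities give $M\le\min(M_\infty,Cr\|\nabla\psi_0\|_2)$, so this region contributes at least $-C(1+\|\nabla\psi_0\|_2)$.

A minimizing sequence is therefore bounded in $H^1$ and loses no mass at infinity, as in the classical problem~\cite{frenkler}. A subsequence converges in $L^2$. The inner gravitational term converges by dominated convergence, and the other terms are lower semicontinuous. Hence there is a minimizer $\psi_0\ge0$. Compactly supported variations at fixed mass give Eq.~\eqref{eq:equil}, and the maximum principle gives $\psi_0>0$. Equilibria thus exist for every mass. What follows applies to every equilibrium, whether or not it is a minimizer.

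\paragraph*{Shape of the equilibrium.}
We have $V'=\gamma+2g\psi_0\psi_0'$ and $(r^{d-1}\psi_0')'=2r^{d-1}V\psi_0$. If $V\ge0$ and $\psi_0'\ge0$ at some radius, both inequalities persist, which contradicts finite mass. Hence $V(0)<0$. A first zero of $\psi_0'$ at $r>0$ would have $V\ge0$, so
\[
u\equiv-\psi_0'/\psi_0>0\quad(r>0),\qquad u'(0)=-2V(0)/d>0 .
\]
Since $\gamma\ge c/r$ at large $r$, we have $V\to\infty$. Therefore $\psi_0$ and $\psi_0'$ decay faster than any exponential, and $u$ is unbounded.

We now show that $u$ increases. Differentiating $u'=u^2-(d-1)u/r-2V$ gives
\begin{equation}
(r^{d-1}\rho u')'=r^{d-1}\rho\gamma\,(h-2),\qquad h=\frac u\gamma\left(\frac{d-1}{r^2}+4g\rho\right).
\label{eq:u}
\end{equation}
Put $z=ru$, $\eta=-ru'/u$, $n=rM'/M$ and $S=2z+\eta+n-d+1$. By Eq.~\eqref{eq:equil}, $r\gamma'/\gamma=(\mu/A)(n-d+1)$, so
\begin{align*}
r\frac{d}{dr}\ln\frac{u}{r^2\gamma}&=-\eta-2-\frac\mu A(n-d+1),\\
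r\frac{d}{dr}\ln\frac{\rho u}{\gamma}&=-\Big(1-\frac\mu A\Big)(2z+\eta)-\frac\mu AS .
\end{align*}
As $0<\mu/A<1$ and $d\le3$, we have $h'<0$ wherever $\eta\ge0$ and $S>0$, unless $h\equiv0$.

Suppose that $u'$ has a first zero $r_1$. Then $u''(r_1)\le0$, so $h(r_1)\le2$. On $(0,r_1]$ the function $z$ increases, and
\[
r^d\rho=\int_0^r(d-2z)\,dM\ge[d-2z(r)]M .
\]
This gives $S(r_1)\ge1$. Just beyond $r_1$ we therefore have $h<2$, $\eta>0$ and $S>0$.

While these three inequalities hold, $h$ does not increase and $r^{d-1}\rho u'$ decreases. Only $S>0$ can be the first to fail. Now
\[
rz'=z(1-\eta),\qquad rn'=n(d-2z-n),\qquad r\eta'>\eta(2-d+\eta+2z),
\]
where the last relation is Eq.~\eqref{eq:u} with $h<2$. At a zero of $S$ these add up to
\[
rS'>\eta^2-(d-1)\eta+d-1+n\eta>0,
\]
which is impossible at a first zero. Hence $u'<0$ for all $r>r_1$, contradicting the unboundedness of $u$. Every equilibrium is therefore log-concave:
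\begin{equation}
u>0,\qquad u'>0\qquad(r>0).
\label{eq:logconcave}
\end{equation}

\section{Bogoliubov--de Gennes Theory}\label{sec:bdg}

Write $\psi=e^{-i\mu_ct}\psi_0(1+f/2+i\Theta)$ and $\Phi=\Phi_0+\phi$, so that $f$ is the relative density perturbation. We expand the real fields $f,\Theta,\phi$ in waves $e^{i(\mathbf k\cdot\mathbf y-\omega t)}$ whose amplitudes depend on $\mathbf x$. Let $\theta$ be the angle between $\mathbf k$ and $\mathbf E$, and $\kappa=k\cos\theta$. Complex conjugation reverses $\kappa$, so we take $0\le\theta\le\pi/2$. For a filament $\theta=0$, and for a star $k=0$. Gradients and unmarked integrals now refer to $\mathbf x$.

Linearization gives
\[
\partial_tf=H\Theta,\qquad \partial_t\Theta=-\tfrac14Hf-g\rho f-\phi,\qquad K\phi=-\rho f .
\]
Here $H=-\rho^{-1}\nabla\cdot\rho\nabla+k^2$, and $K$ is the operator of the quadratic form
\begin{equation}
\mathcal K[\phi]=\int\mu\left(|\nabla\phi|^2+k^2|\phi|^2+L\,|e_r\partial_r\phi+i\kappa e_E\phi|^2\right).
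\label{eq:K}
\end{equation}
Eliminating $\Theta$ and $\phi$, we obtain
\begin{equation}
\omega^2f=HQf,\qquad Q=\tfrac14H+g\rho-K^{-1}\rho .
\label{eq:bdg}
\end{equation}
Freezing the coefficients in this equation returns Eq.~\eqref{eq:local}.

We use the product $(f_1,f_2)=\int\rho f_1^*f_2$, its norm $\|\cdot\|$, and the $\rho$-weighted mean $\langle\cdot\rangle$. Although $\mu$ may vanish at $r=0$ and at infinity, Eq.~\eqref{eq:equil} gives $\mu\ge c\min(r^{1/2},r^{-1})$. Consequently
\begin{equation}
\|\phi-\langle\phi\rangle\|^2\le C\int\mu|\nabla\phi|^2 .
\label{eq:poincare}
\end{equation}
Indeed, in the unit ball H\"older's inequality controls $\nabla\phi$ in $L^{6/5}$, and the Sobolev--Poincar\'e inequality applies. Outside it, one integrates along rays and uses the decay of $\rho$.

Thus $K^{-1}\rho$ is bounded for $k>0$, and its form on functions of zero mean is bounded uniformly in $k$. For a star we fix the particle number, $\langle f\rangle=0$, and take $\phi$ and $\Theta$ modulo constants. The operator $H$ is unitarily equivalent to $-\nabla^2+2V+k^2$ and has compact resolvent. The values of $\omega^2$ are therefore real and discrete. They are the min--max values of $Q[f]/(f,H^{-1}f)$, where $Q[f]=(f,Qf)=\min_\phi F[f,\phi]$ and
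\begin{align}
F[f,\phi]&=Q_m[f]+\tfrac14k^2\|f\|^2+\mathcal K[\phi]+2\,\mathrm{Re}\,(f,\phi),\\
Q_m[f]&=\int\left(\tfrac14\rho|\nabla f|^2+g\rho^2|f|^2\right).
\end{align}

The problem separates into angular harmonics $\ell=0,1,\dots$, which we normalize on the unit sphere. For a sheet, $\ell=0$ and $1$ mean even and odd. The substitution $\phi=e^{-i\kappa s}\tilde\phi$, with $s(r)=\int_0^r(\mu Le_re_E/A)\,dr'\in[0,r]$, completes the square in Eq.~\eqref{eq:K}:
\begin{gather}
\mathcal K=\int_0^\infty\left[A|\tilde\phi'|^2+\Big(k^2B+\frac{\ell(\ell+d-2)\mu}{r^2}\Big)|\tilde\phi|^2\right]r^{d-1}dr,\label{eq:gauge}\\
B=\mu\left(1+\frac{Le_E^2\cos^2\theta}{1+Le_r^2}\right).\nonumber
\end{gather}

\paragraph*{Modes with $\ell\ge1$.}
We compare with a translation, a device known from the Newtonian problem~\cite{lenzmann}. A translation has the radial profiles $f=2u$ and $\phi=-\gamma$. They obey Eq.~\eqref{eq:u} and, by differentiation of Eq.~\eqref{eq:equil},
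\[
-r^{1-d}(r^{d-1}A\gamma')'+(d-1)\mu\gamma/r^2=2\rho u .
\]
Put $f=2up$ and $\tilde\phi=-\gamma q$. Integration by parts with these two equations gives
\begin{align}
F=\int_0^\infty\Big\{&\rho u^2|p'|^2+A\gamma^2|q'|^2+2\rho u\gamma\,|p-e^{-i\kappa s}q|^2
+k^2\big(\rho u^2|p|^2+B\gamma^2|q|^2\big)\nonumber\\
&+\frac{(\ell-1)(\ell+d-1)}{r^2}\big(\rho u^2|p|^2+\mu\gamma^2|q|^2\big)\Big\}r^{d-1}dr .
\label{eq:squares}
\end{align}
This holds first for profiles supported away from $0$ and $\infty$. Such profiles are dense when $\ell\ge1$, so it holds for all profiles of finite energy. Every term is non-negative, and hence $Q[f]\ge k^2\|f\|^2/4$. For a star, $Q[f]=0$ with $f\neq0$ requires $\ell=1$ and $p=q=\text{const}$, which is a translation.

\paragraph*{Modes with $\ell=0$.}
Let $f$ be real, smooth, radial and compactly supported, with $\langle f\rangle=0$. Then $\rho f=-\nabla\cdot(\rho\bm\xi)$ for a compactly supported radial displacement $\bm\xi$. Expressing a second variation through a displacement is standard in stellar pulsation theory; for gradient energies in one dimension see Ref.~\cite{carrillo}.

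Put $w=-\ln\rho$. Subscripts on $w$, and subscripts after the first on $\xi$, denote derivatives. As $\bm\xi$ is a gradient, $\xi_{ij}$ and $\xi_{ijk}$ are symmetric. With $\partial_j^\dagger=-\partial_j+w_j$ we have $f=\partial_j^\dagger\xi_j$ and $[\partial_i,\partial_j^\dagger]=w_{ij}$. Hence $\partial_if=\partial_j^\dagger\xi_{ij}+w_{ij}\xi_j$, and
\[
\int\rho|\nabla f|^2=\int\rho\left(\xi_{ijk}\xi_{ijk}+3w_{jk}\xi_{ij}\xi_{ik}+2w_{ijk}\xi_{ij}\xi_k+w_{ij}w_{jk}\xi_i\xi_k\right).
\]
Integrate the third term by parts and use $\frac12|\nabla w|^2-\nabla^2w=4V$. The last two terms then combine into $4\int\rho\,\xi_i\xi_k\partial_i\partial_kV$. Integration by parts also gives
\[
\int\left(\rho^2f^2+\rho\,\xi_i\xi_k\partial_i\partial_k\rho\right)=\tfrac12\int\rho^2\left[(\nabla\cdot\bm\xi)^2+\xi_{ij}\xi_{ij}\right].
\]
These steps are valid at the origin, since $\gamma'$ and $\gamma/r$ are $O(r^{-1/2})$. With $\alpha=\xi'$ and $\beta=\xi/r$, we find
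\begin{align}
Q_m=\int\Big\{&\rho\gamma'\xi^2+\tfrac14\rho\,\xi_{ijk}\xi_{ijk}+\tfrac32\rho\Big[u'\alpha^2+(d-1)\frac ur\beta^2\Big]\nonumber\\
&+\tfrac12g\rho^2\big[(\alpha+(d-1)\beta)^2+\alpha^2+(d-1)\beta^2\big]\Big\}.
\label{eq:Qm}
\end{align}

The equilibrium obeys the force balance $\partial_j(\frac14\rho w_{ij}+\frac12g\rho^2\delta_{ij})=-\rho\,\partial_i\Phi_0$. Multiplying by $\beta^2x_i$ and integrating gives
\[
\int\frac{\rho\gamma}{r}\xi^2=\frac12\int\Big\{\rho u'(2\alpha\beta-\beta^2)+(d-1)\frac{\rho u}{r}\beta^2+g\rho^2\big[2\alpha\beta+(d-2)\beta^2\big]\Big\}.
\]
We subtract twice this identity from Eq.~\eqref{eq:Qm}:
\begin{align}
Q_m-\int\rho\Big(\gamma'+\frac{2\gamma}{r}\Big)\xi^2
=\int\Big\{&\tfrac14\rho\,\xi_{ijk}\xi_{ijk}+\tfrac12\rho u'(3\alpha^2-4\alpha\beta+2\beta^2)+\frac{d-1}{2r}\rho u\beta^2\nonumber\\
&+\tfrac12g\rho^2\big[2\alpha^2+2(d-3)\alpha\beta+(d^2-3d+4)\beta^2\big]\Big\}\ge0 .
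\label{eq:hardy}
\end{align}
The sign follows from Eq.~\eqref{eq:logconcave}, because both quadratic forms in $\alpha,\beta$ are non-negative for $d=1,2,3$.

For a star, minimizing over $\phi$ gives $Q=Q_m-\int\rho^2\xi^2/A$. Equations~\eqref{eq:equil} and \eqref{eq:hardy} then yield
\begin{equation}
Q[f]\ge\int\frac{2L}{1+L}\,\frac{\rho\gamma}{r}\,\xi^2 .
\label{eq:star}
\end{equation}
For $d\le2$ we use $\mathcal K\ge\int\mu|\nabla\phi|^2$, which gives $Q\ge R+k^2\|f\|^2/4$ with $R=Q_m-\int\rho^2\xi^2/\mu$. Since $\rho$ decreases, $\rho/\mu\le(\gamma/r)\,d$. Equation~\eqref{eq:equil} then implies $\gamma'-\rho/\mu\ge-(d-\mu/A)\gamma/r$, so
\begin{equation}
R[f]\ge\int\Big(2-d+\frac\mu A\Big)\frac{\rho\gamma}{r}\,\xi^2 .
\label{eq:R}
\end{equation}

By Eq.~\eqref{eq:poincare}, $\int\rho^2\xi^2/\mu\le C\|f\|^2$. Density and Fatou's lemma extend Eqs.~\eqref{eq:star} and \eqref{eq:R} to all radial $f$ of zero mean and finite energy. For complex $f$ we apply them to the real and imaginary parts. Both forms are strictly positive and have discrete spectrum. There is thus a $\delta>0$, independent of $\mathbf k$, such that
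\begin{equation}
Q[f]\ge(\delta+k^2/4)\|f\|^2\qquad(\ell=0,\ \langle f\rangle=0).
\label{eq:gap}
\end{equation}

For a sheet or filament, call the lowest $\ell=0$ eigenvalue $\omega_J^2$ the Jeans branch. The condition $\langle f\rangle=0$ has codimension one, and $(f,H^{-1}f)\le\|f\|^2/k^2$. The min--max principle gives our first main result. In physical units,
\begin{equation}
\omega^2\ge\frac{\hbar^2k^4}{4m^2}\quad\text{for every mode other than the Jeans mode.}
\label{eq:count}
\end{equation}
For a star, Eqs.~\eqref{eq:squares} and \eqref{eq:gap} show that $\omega^2>0$ for every mode except the three translations. \emph{Every nodeless spherical MOND Bose star with $g\ge0$ is therefore free of radial and nonradial linear instabilities.}

\section{Jeans Instability Analysis}\label{sec:jeans}

We now take $d\le2$ and begin with the limit $k\to0$. The symbol $\simeq$ means that the ratio of the two sides tends to one. Besides $\omega_J^2$ we follow the bending branch $\omega_B^2$, the lowest eigenvalue with $\ell=1$.

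\paragraph*{The exterior field.}
Both branches will be expressed through
\[
Z(r_0)=\min_{q(r_0)=1}\int_{r_0}^\infty\left(a\,q'^2+k^2b\,q^2\right)dr .
\]
Let $Z_J$ be $Z(1)$ for $(a,b)=r^{d-1}(A,B)$, and let $Z_B$ be $Z(1)$ for $(a,b)=r^{d-1}\gamma^2(A,B)$.

For pure powers $(a,b)=(a_*,b_*)r^{1-2\nu}$, the minimizer is proportional to $r^\nu K_\nu(\bar kr)$. Here $K_\nu$ is the modified Bessel function and $\bar k=k\sqrt{b_*/a_*}$. Since $Z=-aq'/q$, its small-argument expansion gives
\begin{equation}
Z\simeq\begin{cases}
a_*/\ln(1/k),&\nu=0,\\
2^{1-2\nu}a_*\bar k^{2\nu}\,\Gamma(1-\nu)/\Gamma(\nu),&0<\nu<1,\\
b_*k^2\ln(1/k),&\nu=1 .
\end{cases}
\label{eq:Z}
\end{equation}
The same holds if $a$ and $b$ are only asymptotic to these powers. To see this, choose $r_0$ so large that they lie within factors $1\pm\epsilon$ of the powers beyond $r_0$. This bounds $Z(r_0)$ on both sides. The Riccati equation $Z'=Z^2/a-k^2b$ gives $Z(1)=Z(r_0)+O(Z(r_0)^2+k^2)$, and we then let $\epsilon\to0$.

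Equation~\eqref{eq:equil} fixes the asymptotic forms in each of three cases.

(i) For a sheet, all coefficients have positive limits and $\nu=1/2$. With
\begin{equation}
W(\theta)=\sqrt{1+L(1-e_E^2\sin^2\theta)}\,\Big|_{r=\infty},
\end{equation}
we get $Z_J\simeq\mu_\infty Wk$ and $Z_B\simeq\gamma_\infty^2\mu_\infty Wk$.

(ii) For an isolated filament, $\gamma$, $B$ and $A/2$ are all asymptotic to $\sqrt{M_\infty/r}$. The two exponents are $\nu=1/4$ and $3/4$, and
\[
Z_J\simeq2^{5/4}\frac{\Gamma(3/4)}{\Gamma(1/4)}(M_\infty k)^{1/2},\qquad
Z_B\simeq2^{-1/4}\frac{\Gamma(1/4)}{\Gamma(3/4)}(M_\infty k)^{3/2}.
\]

(iii) For a filament with $E>0$, let $\mu_E=\mu(E)$ and $L_E=L(E)$. Then $A\to\mu_E$, $B\to\mu_E(1+L_E)$ and $r\gamma\to M_\infty/\mu_E$. The exponents are $\nu=0$ and $1$, and
\[
Z_J\simeq\frac{\mu_E}{\ln(1/k)},\qquad Z_B\simeq\frac{(1+L_E)M_\infty^2}{\mu_E}k^2\ln(1/k).
\]

\paragraph*{The Jeans branch.}
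Let $T(r,r')$ be the positive, symmetric Green function of the form \eqref{eq:gauge} with $\ell=0$, and put $T_k=T(1,1)$. Then $1/T_k$ is the minimum of that form subject to $\tilde\phi(1)=1$, so $1/T_k=Z_J+O(k^2)$. In all three cases $T_k\to\infty$ and $kT_k$ stays bounded.

The flux $r^{d-1}A\,\partial_rT$ is non-negative for $r<r'$ and non-positive for $r>r'$. It increases on each side and jumps by $-1$ at $r'$, so its modulus is at most one. With $\tau(r)=|\int_1^rdr'/(r'^{\,d-1}A)|$, it follows that
\[
\left|e^{-i\kappa s(r)}T(r,r')e^{i\kappa s(r')}-T_k\right|\le\tau(r)+\tau(r')+kT_k(r+r').
\]
The norm $\|\tau\|$ is finite. Its worst behavior at the origin is $\tau\propto r^{-1/2}$ for $d=2$, and it grows at most linearly. Hence, in Hilbert--Schmidt norm on radial functions,
\[
K^{-1}\rho=M_\infty T_k\,\Pi+O(1),
\]
where $\Pi$ projects onto constants.

Write $f=f_\parallel+f_\perp$ with $f_\parallel=\Pi f$. The operator $H$ does not couple the two parts. Equation~\eqref{eq:gap} therefore gives
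\[
Q[f]\ge-(M_\infty T_k+C)\|f_\parallel\|^2-C\|f_\parallel\|\|f_\perp\|+\delta\|f_\perp\|^2\ge-(M_\infty T_k+C')\|f_\parallel\|^2 .
\]
Since $(f,H^{-1}f)\ge\|f_\parallel\|^2/k^2$, this bounds $\omega_J^2$ below. The trial function $f=1$ gives the matching upper bound, and
\begin{equation}
\omega_J^2=-M_\infty k^2T_k+O(k^2)\simeq-M_\infty k^2/Z_J .
\label{eq:wJ}
\end{equation}

\paragraph*{The bending branch.}
At $k=0$ and $\ell=1$, the operator $H$ maps the profile $r$ to $f_0=2u$. Hence $(f_0,H^{-1}f_0)\to-\int_0^\infty\rho'r^d\,dr=M_\infty d$.

For an upper bound, take $p=1$ in Eq.~\eqref{eq:squares}. Let $q=1$ for $r\le1$, and let $q$ be the minimizer defining $Z_B$ for $r>1$. Its flux obeys $|aq'|\le Z_B$, so $|1-e^{-i\kappa s}q|$ is at most $Z_B+k$ times a fixed polynomial in $r$. Thus $F\le Z_B+O(Z_B^2+k^2)$.

For a lower bound, normalize the lowest eigenfunction by $(f,H^{-1}f)=M_\infty d$. The upper bound shows that $Q[f]\to0$. The inequalities $Q[f]\ge\frac14(f,Hf)-C\|f\|^2$ and $\|f\|^4\le(f,Hf)(f,H^{-1}f)$ keep $(f,Hf)$ bounded. Any sequence $k\to0$ therefore has a subsequence along which $f$ converges in norm. By Eq.~\eqref{eq:squares}, $p$ and $q$ tend locally uniformly to one constant, whose modulus is one by the normalization. The same equation gives $Q[f]\ge Z_B|q(1)|^2$. We conclude that
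\begin{equation}
\omega_B^2\simeq Z_B/(M_\infty d).
\label{eq:wB}
\end{equation}

\paragraph*{Dispersion relations.}
We insert cases (i)--(iii) into Eqs.~\eqref{eq:wJ} and \eqref{eq:wB} and restore units. For a sheet of surface density $\Sigma$ we have $M_\infty=2\pi G\Sigma$, and
\begin{equation}
\omega_J^2\simeq-\frac{2\pi G\Sigma}{\mu_\infty W(\theta)}\,k,\qquad
\omega_B^2\simeq\frac{2\pi G\Sigma\,W(\theta)}{\mu_\infty}\,k .
\label{eq:sheet}
\end{equation}
At $\theta=0$ the first formula contains Milgrom's razor-thin replacement $G\to G/(\mu\sqrt{1+L})$~\cite{milgrom89}. Here it appears as a limit of the spectrum of a sheet of finite thickness.

For a filament of line density $\lambda$ we have $M_\infty=2G\lambda$. The isolated case is our second main result:
\begin{equation}
-\omega_J^2\simeq\omega_B^2\simeq\frac{\Gamma(1/4)}{2^{3/4}\,\Gamma(3/4)}\sqrt{Ga_0\lambda}\;k^{3/2}.
\label{eq:filament}
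\end{equation}
The numerical factor is about $1.76$. In an axial external field the law changes to
\begin{equation}
\omega_J^2\simeq-\frac{2G\lambda}{\mu_E}k^2\ln\frac1{kr_0},\qquad
\omega_B^2\simeq\frac{(1+L_E)G\lambda}{\mu_E}k^2\ln\frac1{kr_0},
\label{eq:axial}
\end{equation}
where $r_0$ is any fixed length. For $\mu_E\to1$, the first formula has the Newtonian form found for a cylinder by Chandrasekhar and Fermi~\cite{cf}.

\paragraph*{The critical wavenumber.}
Treat $k>0$ and $\kappa\ge0$ in Eq.~\eqref{eq:K} as independent, and let $\Lambda(k,\kappa)$ be the lowest eigenvalue of $Q$. It is continuous, increases strictly with $k$, and tends to infinity as $k\to\infty$, uniformly in $\kappa$. A growing mode exists exactly when $\Lambda(k,k\cos\theta)<0$.

Monotonicity in the wavenumber is the usual route to a transverse instability threshold~\cite{rt}. Here it is not automatic, because $\mathcal K$ contains a term linear in $\kappa$. We show that $L\le1$ nevertheless makes $\Lambda$ strictly increasing in $\kappa$ when $E>0$. For $E=0$ it does not depend on $\kappa$.

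Fix $k$ and $\kappa>0$. Let $(f,\phi)$ minimize $F=F_\kappa$ subject to $\|f\|=1$, and let $0\le t<1$. Put $J=\mathrm{Im}(\phi^*\partial_r\phi)/|\phi|$, with $J=0$ where $\phi=0$, and define
\begin{gather*}
P=\kappa^2\!\int\mu Le_E^2|\phi|^2>0,\qquad X=-\frac\kappa P\int\mu Le_re_EJ|\phi|,\\
F_*=F_0[\,|f|,-|\phi|\,],\qquad D=F_0[f,\phi]-F_* .
\end{gather*}
At the value $t\kappa$ we have two trial pairs, one keeping the phases and one discarding them:
\[
F_{t\kappa}[f,\phi]=F_*+D+(t^2-2tX)P,\qquad F_{t\kappa}[\,|f|,-|\phi|\,]=F_*+t^2P .
\]
We use $|\nabla f|\ge|\nabla|f||$, $|\partial_r\phi|^2=(\partial_r|\phi|)^2+J^2$ and $\mathrm{Re}f^*\phi\ge-|f||\phi|$. Together with $Le_r^2\le1$ and the Cauchy--Schwarz inequality, they give
\[
D\ge\int\mu(1+Le_r^2)J^2\ge2\int\mu Le_r^2J^2\ge2X^2P .
\]
If $2X<1+t$, the first trial value is strictly below $F_\kappa[f,\phi]$. Otherwise $X>t$, and
\[
F_\kappa[f,\phi]-F_*\ge\left[X^2+(1-X)^2\right]P>t^2P,
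\]
so the second trial value is strictly below it. In both cases $\Lambda(k,t\kappa)<\Lambda(k,\kappa)$.

It follows that $\Lambda(k,k\cos\theta)$ increases strictly with $k$. It is negative for small $k$ by Eq.~\eqref{eq:wJ}, so it has a single zero $k_J(\theta)$. With Eq.~\eqref{eq:count}, this proves our third main result:
\begin{equation}
\begin{array}{ll}
0<k<k_J(\theta):&\text{exactly one growing mode},\\
k=k_J(\theta):&\text{exactly one mode with }\omega=0\text{, all others with }\omega^2>0,\\
k>k_J(\theta):&\omega^2>0\text{ for every mode}.
\end{array}
\label{eq:criterion}
\end{equation}

\paragraph*{Anisotropy.}
Consider a sheet with $E>0$. The strict monotonicity in $\kappa$ shows that $k_J(\theta)$ \emph{increases strictly} on $[0,\pi/2]$.

To bound the increase, let $\bar L=\sup_rLe_E^2\le1$. The marginal pair at $\theta=\pi/2$ can be taken real. Use it as a trial pair at $\theta<\pi/2$, with $k^2(1+\bar L\cos^2\theta)=k_J(\pi/2)^2$. The term linear in $\kappa$ vanishes for real $\phi$. Thus $\mathcal K$ does not increase, while $k^2\|f\|^2/4$ decreases strictly. Hence $F<0$, and
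\begin{equation}
1<\frac{k_J(\pi/2)}{k_J(\theta)}<\sqrt{1+\bar L\cos^2\theta}\le\sqrt2\qquad(0\le\theta<\pi/2).
\label{eq:aniso}
\end{equation}
The Jeans mass of the sheet, $M_J=\pi\Sigma(\pi/k_J)^2$, accordingly obeys $1<M_J(0)/M_J(\pi/2)<2$.

\paragraph*{Inclined fields.}
The last two arguments do not use reflection symmetry. Let a sheet lie in a field with in-plane component $E>0$ and arbitrary normal flux $j_0$ at $x=-\infty$. Put $\sigma(x)=\int_{-\infty}^x\rho$ and $N=\sigma(\infty)$. The normal field is $j^{-1}(j_0+\sigma)$. In the frame falling with the sheet,
\[
\Phi_0'=j^{-1}(j_0+\sigma)-\bar\gamma,\qquad \bar\gamma=N^{-1}\int_0^Nj^{-1}(j_0+t)\,dt .
\]
The gravitational energy is $\int\mathcal U(\sigma)\,dx$, where $\mathcal U(\sigma)=\int_0^\sigma[\bar\gamma-j^{-1}(j_0+t)]\,dt$. This function is strictly concave and vanishes at $0$ and $N$, so $\mathcal U\ge c\min(\sigma,N-\sigma)$. With the median of $\rho$ at the origin, the energy controls $\int|x|\rho$. Minimization as in Sec.~\ref{sec:model} yields a positive equilibrium, and $V$ grows linearly on both sides.

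Equations~\eqref{eq:K} and \eqref{eq:bdg} hold with $\partial_r$ replaced by $\partial_x$ and $e_r$ by the normal component of the unit field vector. The pair $f=1$, $\phi=-k^{-1/2}e^{-k|x|}$ gives $F\to-\infty$ as $k\to0$. The monotonicity and trial-function arguments above are unchanged. An inclined sheet is therefore unstable exactly for $0<k<k_J(\theta)$, where $k_J$ increases strictly with $\theta$ and obeys Eq.~\eqref{eq:aniso}. We do not claim the mode count \eqref{eq:count} or the limits \eqref{eq:sheet} in this case.

These results confirm the prediction of Eq.~\eqref{eq:local} that waves perpendicular to the field have the widest unstable band. In other respects they change the local picture:
\begin{itemize}
\item \textbf{Fragmentation scale}: The local growth rate is largest at $k=0$. The exact rate for the aligned sheets and filaments vanishes at both $k=0$ and $k_J$, so the fastest growth occurs at a finite wavelength.
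\item \textbf{Size of the anisotropy}: In deep MOND, Eq.~\eqref{eq:local} gives a factor $2$ between perpendicular and parallel values of $\omega^2$ at small $k$. For a sheet in a parallel field the factor is $W(0)/W(\pi/2)<\sqrt2$, and bending waves have the reciprocal anisotropy.
\item \textbf{A signature that needs no external field}: Equation~\eqref{eq:filament} has a different exponent from the Newtonian law and contains no property of the bosons. It holds even if the field inside the filament far exceeds $a_0$, because sufficiently long waves probe the deep-MOND exterior.
\item \textbf{Bose stars}: The local instability does not deform or fragment an isolated nodeless star at linear order.
\end{itemize}

\section{Summary and outlook}\label{sec:summary}

We have replaced the local Jeans analysis of a MOND condensate by a spectral theory on exact equilibria. Log-concavity of the density leaves room for only one growing mode on a sheet or filament, and for none on a star. That mode grows precisely below a critical wavenumber. For a sheet in a field with an in-plane component, the threshold depends strictly monotonically on direction and varies by less than $\sqrt2$. An isolated filament has the universal long-wavelength law $\omega^2\propto\mp k^{3/2}$, with equal coefficients for fragmentation and bending.

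The value of $k_J$ is characterized here as the unique zero of a monotone eigenvalue, not by an elementary formula. We have not treated attractive interactions, filaments in transverse fields, stars in external fields, or the nonlinear stage of fragmentation. Since Eq.~\eqref{eq:filament} is fixed by the exterior field, we expect it to hold for classical gas filaments as well, although our proof covers only condensates.

\end{document}
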